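\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Jh}{\mathcal J_h}
\newcommand{\Wh}{\mathcal W_h}

\begin{document}

\title{Convergence and spurious modes of the staircased Yee scheme for the Maxwell eigenvalue problem on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Yee's scheme, with a staircase approximation of a perfectly conducting wall, computes the resonances of a three dimensional Lipschitz cavity correctly. There are two main results. First, for bounded measurable coefficients, all eigenvalues converge with the right multiplicity if and only if a scalar Poincar\'e constant of the graph of conducting grid edges tends to zero. When this holds and the coefficients are Lipschitz, the eigenvalue error is $O(h)$ and the field error is $O(h^{1/2})$. Both rates are sharp. Second, we apply the criterion to the usual staircasing rules. They are correct on $C^1$ domains, on convex domains, and on every Lipschitz polyhedron in almost every orientation. They are correct in every position of a polyhedron exactly when no wedge of the conductor is sharper than $45^\circ$, if the material is sampled at cell centres, or $90^\circ$, if it is sampled at edge midpoints. An explicit example has a lowest computed resonance with the wrong limit.
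\end{abstract}

\section{Introduction}
The resonant frequencies of a metal cavity are basic data in the design of particle accelerators, microwave filters and shielded enclosures. One of the oldest and most widely used ways to compute them is the staggered difference scheme of Yee \cite{Yee}, which underlies the finite difference time domain method \cite{Taflove} and the finite integration technique. Much of its appeal is that no mesh has to be fitted to the geometry. The cavity is placed in a Cartesian grid, and the electric field is set to zero on the edges that are judged to lie in the metal. This is called staircasing.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, of arbitrary topology, and let $F=\R^3\setminus\Omega$ be the conductor. We seek $\lambda>0$ and $\bm u\ne\bm0$ such that
\begin{subequations}\label{maxwell}
\begin{align}
\curl(\mu_r^{-1}\curl\bm u)&=\lambda\epsilon_r\bm u&&\text{in }\Omega,\\
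\bm n\times\bm u&=\bm 0&&\text{on }\partial\Omega.
\end{align}
\end{subequations}
Here $\epsilon_r$ and $\mu_r$ are the relative permittivity and permeability. A discretization is \emph{spectrally correct} if, for every $j$, its $j$th positive eigenvalue converges to the $j$th positive eigenvalue of \eqref{maxwell}. Since the curl has an infinite dimensional kernel, this does not follow from consistency and conservation of energy.

For edge elements on fitted meshes the question is well understood, and the decisive property is discrete compactness \cite{Boffi,CFR,Monk}. For Yee's scheme, Monk and S\"uli \cite{MonkSuli} proved second order convergence on rectangular domains fitted by the grid, and Nicolaides and Wang \cite{NW} analyzed its covolume extension to fitted meshes. The scheme is generally regarded as free of spurious modes; see for example \cite{Stern}.

Much less has been proved when the wall cuts through the grid. Cangellaris and Wright \cite{CW} analyzed the dispersion caused by an inclined wall in two dimensions, and Holland \cite{Holland} documented the errors that occur in practice. H\"aggblad and Runborg \cite{HR} derived exact discrete solutions near a straight staircased wall, and found boundary layers of amplitude $O(1)$. Such errors have motivated modified schemes \cite{DM,DDH}. Results on the perturbation of cavities, such as \cite{LZ}, use uniform Gaffney inequalities, which fail at the reentrant edges of a staircase. We know of no proof that the unmodified scheme is spectrally correct even on general smooth domains in three dimensions, and of no theorem that describes when it is not.

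Our first contribution is a necessary and sufficient condition, valid for every Lipschitz domain and every staircase within $O(h)$ of the wall. We take our strategy from the analysis of an HDG method with nonsmooth coefficients by Chen, Monk and Zhang \cite{CMZ}. They pass from a nonconforming field to a conforming one, remove its gradient part, and return by a mollified commuting interpolant \cite{Christiansen,EG,Schoberl}. As in \cite{BP}, this compares the discrete and continuous solution operators in norm, and no smooth dual solution is needed. In our setting the nonconformity is geometric. The new point is to identify what is lost in the round trip. Modulo the discrete kernel, the loss is controlled by a Poincar\'e constant $\ell_h$ of the graph of conducting edges. We prove that the scheme is spectrally correct if and only if $\ell_h\to0$. For Lipschitz coefficients, correctness then implies first order convergence of the eigenvalues.

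Our second contribution is to decide when the common rules meet this condition. It is familiar in digital geometry that sampling can disconnect the tip of a sharp corner \cite{KR}. In three dimensions the tip may become a thin wire running beside the wall. Such a wire is a transmission line, whose frequencies depend on its length and stay bounded as $h\to0$. We find the exact dihedral angles below which this can happen, and we show that it does not happen in almost every orientation.

The paper is organized as follows. Section~\ref{sec:cont} treats the continuous problem and its regularity. Section~\ref{sec:yee} introduces the scheme and the commuting operators. The main results are stated and proved in Section~\ref{sec:error}, and Section~\ref{sec:ex} gives two examples that can be solved in closed form.

\section{The Maxwell eigenvalue problem and its regularity}\label{sec:cont}

All functions are real, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^3)$. Fields on $\Omega$ are extended by zero, so that
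\[
\bm V:=\bm H_0(\curl;\Omega)=\{\bm v\in\bm H(\curl;\R^3):\bm v=\bm 0\text{ a.e. in }F\}.
\]
We write $B(x,r)$ for a closed ball.

\begin{assumption}\label{ass:coef}\leavevmode
\begin{description}
\item[(A)] The functions $\epsilon_r,\mu_r$ are measurable on $\R^3$ and lie between two positive constants.
\item[(B)] The domain is partitioned into $M\ge1$ Lipschitz subdomains, on each of which $\epsilon_r$ and $\mu_r$ are Lipschitz continuous.
\end{description}
\end{assumption}
Part (A) is always in force, while (B) is used only for rates. Under (B), $\Gamma_t$ denotes the set of points within distance $t$ of the boundary of some subdomain. We put
\begin{gather*}
m(\bm u,\bm v)=(\epsilon_r\bm u,\bm v),\qquad b(\bm g,\bm g')=(\mu_r^{-1}\bm g,\bm g'),\\
\bm Z=\{\bm z\in\bm V:\curl\bm z=\bm0\},\qquad \bm X=\{\bm v\in\bm V:m(\bm v,\bm z)=0\ \ \forall\bm z\in\bm Z\}.
\end{gather*}

\begin{lemma}[\cite{Weber}]
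The embedding of $\bm X$, with the $\bm H(\curl)$ norm, into $\bm L^2(\Omega)$ is compact.
\end{lemma}

Hence there are eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$ and $m$-orthonormal fields $\bm u_i$, complete in $\bm X$, with
\begin{equation}\label{weak}
b(\curl\bm u_i,\curl\bm v)=\lambda_i\,m(\bm u_i,\bm v)\qquad\forall\bm v\in\bm V.
\end{equation}
The fields $\bm g_i=\lambda_i^{-1/2}\curl\bm u_i$ are $b$-orthonormal, and the inverse of $\curl:\bm X\to\curl\bm V$ is
\begin{equation}\label{defA}
\mathscr A\bm g=\sum_i\lambda_i^{-1/2}\,b(\bm g,\bm g_i)\,\bm u_i.
\end{equation}

\subsection{Deformations of the conductor}
The following construction is standard; compare \cite{EG}.

\begin{lemma}\label{lem:xi}
There is a field $\bm\xi\in C_c^\infty(\R^3)^3$ such that, for small $t>0$, the diffeomorphism $\Phi_t(x)=x+t\bm\xi(x)$ satisfies
\begin{align}
x\in F&\ \Longrightarrow\ B(\Phi_t(x),t)\subset F,\label{xi1}\\
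\dist(x,F)\le t/4&\ \Longrightarrow\ \dist(\Phi_t(x),\Omega)\ge t/2.\label{xi2}
\end{align}
\end{lemma}
\begin{proof}
The boundary is locally a Lipschitz graph. Hence there are finitely many bounded open sets $U_i$ covering it, vectors $\bm\nu_i$ and $r>0$ such that $x+\tau(\bm\nu_i+\bm w)\in F$ whenever $x\in F$, $\dist(x,U_i)\le r$, $|\bm w|\le1$ and $0\le\tau\le r$. Take $0\le\varphi_i\in C_c^\infty(U_i)$ with $\sum\varphi_i=1$ near $\partial\Omega$, and let $\bm\xi=\sum\varphi_i\bm\nu_i$. For $x\in F$ near $\partial\Omega$, the point $\Phi_t(x)+t\bm w$ is reached by the successive moves $t\varphi_i(x)(\bm\nu_i+\bm w)$, each of which stays in $F$. The other points of $F$ are a fixed distance from $\Omega$. This gives \eqref{xi1}. Then \eqref{xi2} follows because $\Phi_t$ has Lipschitz constant at most $2$.
\end{proof}

Electric fields $\bm v$ and fluxes $\bm g$ (such as curls of electric fields) are pulled back by
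\[
\Psi^*\bm v=D\Psi^{\rm T}\,\bm v\circ\Psi,\qquad \Psi^*\bm g=(\det D\Psi)\,D\Psi^{-1}\bm g\circ\Psi,
\]
so that $\curl\Psi^*\bm v=\Psi^*\curl\bm v$. We need Cartan's homotopy formula in the following form.

\begin{lemma}\label{lem:cartan}
Let $\bm\psi$ be smooth with $\delta=\|\bm\psi\|_{W^{1,\infty}}$ small, and put $\Psi_\tau={\rm id}+\tau\bm\psi$ and $\Psi=\Psi_1$. For $\bm v\in\bm H(\curl;\R^3)$,
\begin{equation}\label{cartan}
\Psi^*\bm v-\bm v=\nabla p+\bm r,\qquad p=\int_0^1\bm\psi\cdot(\bm v\circ\Psi_\tau)\,d\tau\in H^1(\R^3),\qquad\|\bm r\|\le C\delta\|\curl\bm v\|.
\end{equation}
\end{lemma}
\begin{proof}
For smooth $\bm v$,
\[
\partial_\tau\Psi_\tau^*\bm v=\nabla\big(\bm\psi\cdot(\bm v\circ\Psi_\tau)\big)+D\Psi_\tau^{\rm T}\big[((\curl\bm v)\circ\Psi_\tau)\times\bm\psi\big].
\]
Integrate in $\tau$, change variables to bound the last term, and use density.
\end{proof}

\subsection{Regularity of the eigenfields}
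Let $\osc_t(\bm v)=\sup_{|y|\le t}\|\bm v(\cdot+y)-\bm v\|$. Under Assumption~\ref{ass:coef}(B), we say that a field or flux $\bm v$ vanishing on $F$ has \emph{order} $s\in(0,1/2]$ if, for small $t$,
\begin{equation}\label{order}
\|\Phi_t^*\bm v-\bm v\|+\osc_t(\bm v)+\|\bm v\|_{L^2(\Gamma_t)}\le Ct^s.
\end{equation}
The second part of the next lemma adapts the translation method of Savar\'e \cite{Savare}.

\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass:coef}(B) hold, let $\bm u$ be an eigenfield and let $\bm g=\curl\bm u$.
\begin{description}
\item[(1)] If $\bm u,\bm g\in\bm H^s(\Omega)$ with $0<s<1/2$, then both have order $s$.
\item[(2)] If $M=1$, then both have order $1/2$.
\end{description}
\end{lemma}
\begin{proof}
For $s<1/2$, extension by zero is bounded in $H^s$, and Hardy's inequality with weight $\dist^{-s}$ holds on each Lipschitz subdomain \cite[Section 1.4.4]{Grisvard}. Hardy's inequality bounds the last term of \eqref{order}. The other two are bounded by interpolation between $L^2(\R^3)$ and $H^1(\R^3)$. This proves (1).

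For (2), apply Lemma~\ref{lem:cartan} to $\bm u$ with $\bm\psi=t\bm\xi+y$, where $|y|\le t$. By \eqref{xi1}, $\Psi_\tau(F)\subset F$. Therefore $\Psi^*\bm u\in\bm V$ and $p=0$ on $F$, so $\nabla p\in\bm Z$. With \eqref{weak} we obtain
\[
m(\bm u,\Psi^*\bm u-\bm u)=m(\bm u,\bm r)=O(t),\qquad b(\bm g,\Psi^*\bm g-\bm g)=\lambda\, m(\bm u,\Psi^*\bm u-\bm u)=O(t).
\]
The coefficients are Lipschitz in $\Omega$, so a change of variables gives $m(\Psi^*\bm u,\Psi^*\bm u)=m(\bm u,\bm u)+O(t)$, and likewise for $b$ and $\bm g$. Expanding the squares yields
\[
\|\Psi^*\bm u-\bm u\|^2+\|\Psi^*\bm g-\bm g\|^2\le Ct.
\]
Let $\bm v$ be $\bm u$ or $\bm g$. The case $y=0$ bounds the first term in \eqref{order}. The second is bounded because $\Psi^*\bm v-\Phi_t^*\bm v=\Phi_t^*(\bm v(\cdot+y)-\bm v)$ and $\Phi_t^*$ has a uniformly bounded inverse. The third is bounded because $\Phi_{4t}^*\bm v$ vanishes on $\Gamma_t$, by \eqref{xi2}.
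\end{proof}

For piecewise smooth coefficients, regularity as in (1) with some $s>0$ is the subject of \cite[Theorem 5.1]{BGL}.

\section{The staircased Yee scheme}\label{sec:yee}

Consider the cubic grid with vertices $x_h+h\mathbb Z^3$. Here $h$ runs through a sequence tending to zero and the offsets $x_h$ are arbitrary. We always take $h$ small enough, and constants do not depend on $h$ or $x_h$. Edges and faces are oriented by the coordinate vectors $\bm e_i$. For a function $q$ on the vertices, $\nabla_hq$ is its difference quotient on each edge. For a function $\bm v_h$ on the edges, $\curl_h\bm v_h$ is $h^{-1}$ times its oriented sum around each face.

We identify an edge function with a piecewise constant vector field. Its $i$th component equals $\bm v_h(e)$ on the cube of side $h$ centred at the midpoint of $e$, for each $e$ parallel to $\bm e_i$. Functions on faces and vertices are treated in the same way. Thus $\|\cdot\|^2$ is $h^3$ times the sum of squares, and $\nabla_h$ and $\curl_h$ have norm at most $C/h$. Coefficients $\epsilon_h$ on edges and $\mu_h$ on faces become diagonal matrix fields, and we set
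\[
m_h(\bm u_h,\bm v_h)=(\epsilon_h\bm u_h,\bm v_h),\qquad b_h(\bm g_h,\bm g_h')=(\mu_h^{-1}\bm g_h,\bm g_h').
\]
A \emph{staircase} is a set $S_h$ of edges, which we call \emph{shorted}.

\begin{assumption}\label{ass:grid}
There is $a\ge0$ such that an edge is shorted if its midpoint is farther than $ah$ from $\Omega$, and is not shorted if its midpoint is farther than $ah$ from $F$. The values of $\epsilon_h,\mu_h$ lie between two fixed positive constants, and $\epsilon_h\to\epsilon_rI$, $\mu_h\to\mu_rI$ in measure on $\Omega$. Whenever Assumption~\ref{ass:coef}(B) is used, we also require $|\epsilon_h-\epsilon_rI|+|\mu_h-\mu_rI|\le Ch$ in $\Omega\setminus\Gamma_{Ch}$.
\end{assumption}

Local averages of the coefficients are admissible, and so are point values under (B). The rules in Table~\ref{tab} satisfy the assumption with $a=2$.

\begin{table}[ht]
\centering
\caption{Three staircasing rules and the critical angles of Theorem~\ref{thm:rules}.}\label{tab}
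\medskip
\begin{tabular}{l|l|c}
\hline
Rule&An edge is shorted if and only if&$\theta_*$\\\hline
contact&it belongs to a closed cell that meets $F$&none\\
centre&it belongs to a cell whose centre lies in $F$&$\pi/4$\\
midpoint&its midpoint lies in $F$&$\pi/2$\\\hline
\end{tabular}
\end{table}

Let $\bm V_h$ be the finite dimensional space of edge functions that vanish on $S_h$. Yee's scheme seeks $\lambda_h$ and $\bm0\ne\bm u_h\in\bm V_h$ with
\begin{equation}\label{yee}
b_h(\curl_h\bm u_h,\curl_h\bm v_h)=\lambda_h\,m_h(\bm u_h,\bm v_h)\qquad\forall\bm v_h\in\bm V_h.
\end{equation}
Its positive eigenvalues are $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$, with $m_h$-orthonormal eigenvectors $\bm u_{i,h}$. Let $\bm Z_h$ be the kernel of $\curl_h$ in $\bm V_h$, let $\bm X_h$ be its $m_h$-orthogonal complement, and let $Q_h:\bm V_h\to\bm X_h$ be the $m_h$-orthogonal projection.

We now define the quantity that governs the scheme. A vertex is \emph{deep} if it is farther than $(a+2)h$ from $\Omega$. Let $D_h$ be the set of deep vertices; every edge at such a vertex is shorted. Let $B_h$ be the set of the other endpoints of shorted edges. It is finite and lies within $(a+2)h$ of $\partial\Omega$.

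\begin{definition}
Let $P_h$ be the space of vertex functions supported in $B_h$, and let $P_h^0=\{c\in P_h:\nabla_hc=0\text{ on }S_h\}$. The \emph{wire length} $\ell_h$ is the smallest nonnegative number such that
\begin{equation}\label{ell}
\min_{c\in P_h^0}\|q-c\|\le\ell_h\,\|1_{S_h}\nabla_hq\|\qquad\forall q\in P_h.
\end{equation}
\end{definition}

Equivalently, $(h/\ell_h)^2$ is the least positive eigenvalue of the Laplacian of the graph $S_h$ with a Dirichlet condition on $D_h$. It does not depend on the coefficients. A detached chain of shorted edges of length $L$ makes $\ell_h$ at least a fixed multiple of $L$, which explains the name.

\subsection{Preliminary material}
Suppose that each vertex $x$ of a set $Y$ is joined to a vertex $\hat x$ by a path of at most $N$ edges from a set $E$. Any edge lies on at most $CN^3$ of these paths, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{paths}
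\Big(h^3\sum_{x\in Y}|q(x)-q(\hat x)|^2\Big)^{1/2}\le C_Nh\,\|1_E\nabla_hq\|.
\end{equation}

\begin{lemma}\label{lem:deep}
For each $R\ge a+2$ there is $N$ with the following properties.
\begin{description}
\item[(1)] Each vertex within $Rh$ of $F$ is within $Nh$ of a vertex that is farther than $Rh$ from $\Omega$.
\item[(2)] Two deep vertices at distance at most $Rh$ are joined by a path of at most $N$ shorted edges.
\end{description}
\end{lemma}
\begin{proof}
For (1), apply \eqref{xi1} with $t=(R+2)h$ at a nearest point of $F$. For (2), let $x$ be deep. We have $|\bm\xi-\bm\xi(x)|\le1/2$ on $B(x,(a+2)h)\subset F$. Applying \eqref{xi1} at each point of this ball gives
\[
\dist(\Phi_t(x),\Omega)\ge(a+2)h+t/2,\qquad0\le t\le4Rh.
\]
The same holds for the second vertex $y$, and $|\Phi_{4Rh}(x)-\Phi_{4Rh}(y)|\le2Rh$. So the polygonal line through $x,\Phi_{4Rh}(x),\Phi_{4Rh}(y),y$ has length $O(h)$ and stays at least $(a+2)h$ from $\Omega$. The edges of the closed cells that meet it are all shorted, and they form a connected graph of bounded size.
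\end{proof}

Next we mollify the canonical interpolants of the full grid. Let $\chi$ be the indicator function of $[-\frac12,\frac12]$, so that $\chi*\chi$ is the hat function. As mollifier we take the dual basis function of \cite{Wohlmuth}, namely $\varrho(t)=2-3|t|$ on $[-1,1]$ and zero elsewhere. Direct calculation gives
\begin{equation}\label{rho}
\int\varrho=1,\qquad\sum_{j\in\mathbb Z}\varrho(t-j)=1\ \text{ a.e.},\qquad\int\varrho(t)\,(\chi*\chi)(t-j)\,dt=\delta_{0j}.
\end{equation}
The operator $J_h$ convolves with $h^{-3}\prod_i\varrho(x_i/h)$. It then takes vertex values of a scalar, mean tangential components of a field on edges, or mean normal components of a flux on faces. The operator $W_h$ maps edge and face functions to the lowest order N\'ed\'elec and Raviart--Thomas fields on cubes with these mean components \cite{Monk}. A prime denotes the $L^2$ adjoint.

\begin{lemma}[Stable, commuting interpolation]\label{lem:J}
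The operators $J_h$ and $W_h$ are uniformly bounded in $L^2$, and
\begin{equation}\label{commute}
\nabla_hJ_h=J_h\nabla,\qquad\curl_hJ_h=J_h\curl,\qquad\curl W_h=W_h\curl_h,\qquad J_hW_h=I.
\end{equation}
Moreover, for every field or flux $\bm v\in\bm L^2(\R^3)$,
\begin{align}
\|J_h\bm v-\bm v\|+\|W_h'\bm v-\bm v\|&\le C\osc_{4h}(\bm v),\label{J1}\\
\big|\,\|J_h\bm v\|^2-\|\bm v\|^2\big|&\le C\osc_{4h}(\bm v)^2.\label{J2}
\end{align}
\end{lemma}
\begin{proof}
The first three identities follow from Stokes' theorem. The weight that $J_h$ attaches to an edge or face is a scaled tensor product, with factor $\varrho*\chi$ in the directions along it and $\varrho$ in the others. The basis function used by $W_h$ has the factors $\chi$ and $\chi*\chi$, respectively. So the last identity in \eqref{rho} gives $J_hW_h=I$.

On each component, $J_h$ and $W_h'$ are integral operators whose kernels $k(x,y)$ are bounded by $Ch^{-3}$, vanish for $|x-y|>4h$, and satisfy $\int k\,dy=1$. This gives boundedness and \eqref{J1}. For $J_h$, the second identity in \eqref{rho} also gives $\int k\,dx=1$. Hence each component $v$ satisfies
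\[
\|J_hv\|^2-\|v\|^2=\|J_hv-v\|^2-\iint k(x,y)\,|v(x)-v(y)|^2\,dx\,dy,
\]
which implies \eqref{J2}.
\end{proof}

To respect both boundary conditions, we set
\[
T_h=\Phi^*_{4(a+3)h},\qquad\Jh=J_hT_h,\qquad\Wh=T_hW_h.
\]
These operators are uniformly bounded in $L^2$ and commute with the curl. Suppose that $\bm v$ vanishes farther than $(a+2)h$ from $\Omega$, as all members of $\bm V$ and $W_h\bm V_h$ do. Then $T_h\bm v$ vanishes within $(a+3)h$ of $F$, by \eqref{xi2}. The value of $J_h$ on an edge involves only points within $3h$ of its midpoint. Therefore
\begin{equation}\label{maps}
\Jh\bm V\subset\bm V_h,\qquad\Wh\bm V_h\subset\bm V,\qquad\Jh\bm Z\subset\bm Z_h,\qquad\Wh\bm Z_h\subset\bm Z.
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
For a field $\bm v\in\bm L^2(\R^3)$ vanishing on $F$, let
\[
\eta_h(\bm v)=\|\Jh\bm v-\bm v\|+\sup_{\|\bm v_h\|=1}|m_h(\Jh\bm v,\bm v_h)-m(\bm v,\Wh\bm v_h)|,
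\]
where $\bm v_h$ ranges over edge functions. Then $\eta_h(\bm v)\to0$. If Assumption~\ref{ass:coef}(B) holds and $\bm v$ has order $s$, then
\begin{equation}\label{quad}
\eta_h(\bm v)\le Ch^s,\qquad|m_h(\Jh\bm v,\Jh\bm v)-m(\bm v,\bm v)|\le Ch^{2s}.
\end{equation}
The same statements hold for fluxes and face functions, with $b,b_h$ in place of $m,m_h$.
\end{lemma}
\begin{proof}
The two cases have the same proof. We have
\begin{equation}\label{three}
\eta_h(\bm v)\le C\|\Jh\bm v-\bm v\|+\|(\epsilon_h-\epsilon_r)\bm v\|+\|W_h'T_h'\epsilon_r\bm v-\epsilon_r\bm v\|.
\end{equation}
The operators $T_h$ and $T_h'$ tend strongly to the identity, as one checks on continuous fields of compact support. So do $J_h$ and $W_h'$, by \eqref{J1}. The middle term tends to zero by dominated convergence. Thus $\eta_h(\bm v)\to0$.

Now let $\bm v$ have order $s$. By a change of variables, $T_h'\epsilon_rT_h-\epsilon_r$ is multiplication by a matrix field $G_h$. Each of $G_h$, $\epsilon_h-\epsilon_r$ and $\epsilon_r(\cdot+y)-\epsilon_r$, $|y|\le4h$, is uniformly bounded and is $O(h)$ in $\Omega\setminus\Gamma_{Ch}$. Hence \eqref{order} gives
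\[
\|G_h\bm v\|+\|(\epsilon_h-\epsilon_r)\bm v\|+\osc_{4h}(\epsilon_r\bm v)\le Ch^s,\qquad|(G_h\bm v,\bm v)|\le Ch^{2s}.
\]
Since $T_h'\epsilon_r\bm v-\epsilon_r\bm v=T_h'\epsilon_r(\bm v-T_h\bm v)+G_h\bm v$, the bound on $\eta_h$ follows from \eqref{three} and \eqref{J1}.

Finally put $\bm w=T_h\bm v$ and $\sigma=\epsilon_r^{1/2}$. Since $\|\bm w-\bm v\|\le Ch^s$, we also have $\|\bm w\|_{L^2(\Gamma_{Ch})}+\osc_{4h}(\sigma\bm w)\le Ch^s$. By \eqref{J2},
\[
\|J_h(\sigma\bm w)\|^2=\|\sigma\bm w\|^2+O(h^{2s})=m(\bm v,\bm v)+(G_h\bm v,\bm v)+O(h^{2s}).
\]
Outside a layer $\Gamma_{Ch}$, the fields $J_h(\sigma\bm w)$ and $\epsilon_h^{1/2}J_h\bm w$ differ by $O(h)$ in $L^2$. Inside it, both have norm $O(h^s)$. Their squared norms therefore differ by $O(h^{2s})$, which completes the proof of \eqref{quad}.
\end{proof}

\subsection{Stability modulo the discrete kernel}
The next lemma is the central estimate of the paper.

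\begin{lemma}\label{lem:key}
For all $\bm v_h\in\bm V_h$,
\[
\|Q_h(\Jh\Wh\bm v_h-\bm v_h)\|\le C(h+\ell_h)\|\curl_h\bm v_h\|.
\]
\end{lemma}
\begin{proof}
The operator $T_h^2$ is the pullback by a map ${\rm id}+\bm\psi$ with $\|\bm\psi\|_{W^{1,\infty}}\le Ch$. Apply \eqref{cartan} to $W_h\bm v_h$ and then apply $J_h$. By \eqref{commute},
\begin{equation}\label{split}
\Jh\Wh\bm v_h-\bm v_h=\nabla_hq+\bm r_h,\qquad q=J_hp,\qquad\|\bm r_h\|\le Ch\|\curl_h\bm v_h\|.
\end{equation}
The formula for $p$ shows that $q$ vanishes farther than $Rh$ from $\Omega$, for a fixed $R\ge a+2$. The left side of the identity lies in $\bm V_h$, so $\nabla_hq=-\bm r_h$ on $S_h$.

We correct $q$ so that it becomes constant along shorted edges. By both parts of Lemma~\ref{lem:deep}, each deep vertex is joined by a bounded number of shorted edges to a vertex where $q=0$. Hence \eqref{paths} gives $\|1_{D_h}q\|\le Ch\|\bm r_h\|$. It follows that $\|1_{S_h}\nabla_h(1_{B_h}q)\|\le C\|\bm r_h\|$. By \eqref{ell} there is $c\in P_h^0$ such that
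\[
\tilde q=1_{D_h}q+1_{B_h}q-c\qquad\text{satisfies}\qquad\|\tilde q\|\le C(h+\ell_h)\|\bm r_h\|.
\]
At every endpoint of a shorted edge we have $q-\tilde q=c$. Thus $\nabla_h(q-\tilde q)\in\bm Z_h$, and the distance of the field in \eqref{split} from $\bm Z_h$ is at most
\[
\|\nabla_h\tilde q\|+\|\bm r_h\|\le C(1+\ell_h/h)\|\bm r_h\|\le C(h+\ell_h)\|\curl_h\bm v_h\|.\qedhere
\]
\end{proof}

\section{Error analysis}\label{sec:error}

We first state the results. We then compare the continuous and discrete solution operators and give the proofs.

\subsection{Main results}
For an eigenvalue $\lambda$ of \eqref{weak}, let $I=\{i:\lambda_i=\lambda\}$. Let $\bm E$ and $\bm E_h$ be the spans of $\{\bm u_i\}_{i\in I}$ and $\{\bm u_{i,h}\}_{i\in I}$, and put
\[
\delta_h(\lambda)=\max_{\bm u\in\bm E,\ \|\bm u\|=1}\ \min_{\bm u_h\in\bm E_h}\big(\|\bm u-\bm u_h\|+\|\curl\bm u-\curl_h\bm u_h\|\big).
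\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, and let Assumptions~\ref{ass:coef}(A) and \ref{ass:grid} hold.
\begin{description}
\item[(A)] We have $\lambda_{j,h}\to\lambda_j$ for every $j$ if and only if $\ell_h\to0$.
\item[(B)] Suppose that $\ell_h\to0$. Then $\delta_h(\lambda)\to0$ for each eigenvalue $\lambda$. Under Assumption~\ref{ass:coef}(B),
\[
\max_{i\in I}|\lambda_{i,h}-\lambda|\le Ch^{2s},\qquad\delta_h(\lambda)\le Ch^s.
\]
Here $s=1/2$ if the coefficients are Lipschitz in $\Omega$. Otherwise $s$ is any number in $(0,1/2)$ such that the fields in $\bm E$ and their curls belong to $\bm H^s(\Omega)$.
\end{description}
\end{theorem}

The rates do not depend on how fast $\ell_h$ tends to zero. The theorem also covers the indefinite source problem.

\begin{corollary}\label{cor}
Suppose that $\ell_h\to0$ and that $\kappa^2>0$ is not an eigenvalue. Let $\bm f\in\bm L^2(\Omega)$, and let $\bm u\in\bm V$ satisfy $b(\curl\bm u,\curl\bm v)-\kappa^2m(\bm u,\bm v)=m(\bm f,\bm v)$ for all $\bm v\in\bm V$. Let $\bm f_h$ be edge functions tending to $\bm f$ in $L^2$. For small $h$, the Yee equations with right side $m_h(\bm f_h,\bm v_h)$ have a unique solution $\bm u_h\in\bm V_h$, and $\|\bm u-\bm u_h\|+\|\curl\bm u-\curl_h\bm u_h\|\to0$.
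\end{corollary}

To avoid confusion with the grid, we call the edges of a polyhedron \emph{ridges}. The \emph{angle} of a ridge is its dihedral angle measured in the conductor. A ridge is \emph{irrational} if the three components of its direction are linearly independent over $\mathbb Q$.

\begin{theorem}\label{thm:rules}
Let $\theta_*=\pi/4$ for the centre rule and $\theta_*=\pi/2$ for the midpoint rule.
\begin{description}
\item[(A)] We have $\ell_h\le Ch$, for all offsets, in each of the following cases:
\begin{enumerate}
\item the contact rule on any Lipschitz domain;
\item the centre or midpoint rule on a $C^1$ domain or a convex domain;
\item the centre or midpoint rule on a Lipschitz polyhedron, each ridge of which has angle at least $\theta_*$ or is irrational.
\end{enumerate}
\item[(B)] If a Lipschitz polyhedron has a ridge of angle less than $\theta_*$, then there are a rotation of it and offsets $x_h$ for which $\liminf\ell_h>0$.
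\end{description}
\end{theorem}

Almost every rotation makes all ridges irrational. So the centre and midpoint rules are spectrally correct for almost every orientation of any Lipschitz polyhedron. They are correct for every orientation and all offsets exactly when all angles are at least $\theta_*$.

\subsection{Preliminary estimates}
Let $\mathscr A_h$ be the inverse of $\curl_h:\bm X_h\to\curl_h\bm V_h$.

\begin{lemma}\label{lem:A}
For $\bm g_h\in\curl_h\bm V_h$ we have $\|\mathscr A_h\bm g_h-Q_h\Jh\mathscr A\Wh\bm g_h\|\le C(h+\ell_h)\|\bm g_h\|$.
\end{lemma}
\begin{proof}
Let $\bm v_h=\mathscr A_h\bm g_h$. The fields $\Wh\bm v_h$ and $\mathscr A\Wh\bm g_h$ belong to $\bm V$ and have the same curl. By \eqref{maps}, $Q_h\Jh$ annihilates their difference. Now use Lemma~\ref{lem:key} and $Q_h\bm v_h=\bm v_h$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $\bm u\in\bm X$ we have $\|(I-Q_h)\Jh\bm u\|\le C\eta_h(\bm u)$. The fields $\bm w_{i,h}=Q_h\Jh\bm u_i$ satisfy $\bm w_{i,h}\to\bm u_i$ and $\curl_h\bm w_{i,h}\to\curl\bm u_i$ in $L^2$. Moreover, $\limsup\lambda_{j,h}\le\lambda_j$ for each $j$.
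\end{lemma}
\begin{proof}
If $\bm z_h\in\bm Z_h$, then $m(\bm u,\Wh\bm z_h)=0$ by \eqref{maps}. Hence $|m_h(\Jh\bm u,\bm z_h)|\le\eta_h(\bm u)\|\bm z_h\|$, which is the first claim. The second follows from Lemma~\ref{lem:cons}, since $\curl_h\bm w_{i,h}=\Jh\curl\bm u_i$. Consequently
\begin{equation}\label{gram}
m_h(\bm w_{i,h},\bm w_{k,h})\to\delta_{ik},\qquad b_h(\curl_h\bm w_{i,h},\curl_h\bm w_{k,h})\to\lambda_i\delta_{ik}.
\end{equation}
The min--max principle on $\bm X_h$ gives the last claim.
\end{proof}

\subsection{Proof of (A) in Theorem~\ref{thm:main}}

\begin{lemma}
If $\ell_h\to0$, then $\lambda_{j,h}\to\lambda_j$ for every $j$.
\end{lemma}
\begin{proof}
Choose $\bm v_h$ in the span of $\bm u_{1,h},\dots,\bm u_{j,h}$ such that $\bm g_h=\curl_h\bm v_h$ satisfies $b_h(\bm g_h,\bm g_h)=1$, and such that $\beta_i:=b(\Wh\bm g_h,\bm g_i)$ vanishes for $i<j$. Then $m_h(\bm v_h,\bm v_h)\ge1/\lambda_{j,h}$.

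Fix $n\ge j$. By Lemma~\ref{lem:cons}, $\beta_i=b_h(\bm g_h,\Jh\bm g_i)+o(1)$. By \eqref{gram}, the $b_h$-Gram matrix of $\Jh\bm g_1,\dots,\Jh\bm g_n$ tends to the identity. Thus $\sum_{i\le n}\beta_i^2\le1+o(1)$. Lemma~\ref{lem:A} and \eqref{defA} give
\[
\Big\|\bm v_h-\sum_{i=j}^n\lambda_i^{-1/2}\beta_i\bm w_{i,h}\Big\|\le C\big(h+\ell_h+\lambda_{n+1}^{-1/2}\big),
\]
with $C$ independent of $n$. Using \eqref{gram} again, we find $\limsup\lambda_{j,h}^{-1/2}\le\lambda_j^{-1/2}+C\lambda_{n+1}^{-1/2}$. Let $n\to\infty$ and combine the result with Lemma~\ref{lem:upper}.
\end{proof}

The converse follows from the next lemma, applied with any large $n$ for which $\lambda_n<\lambda_{n+1}$.

\begin{lemma}
Suppose that $\ell_h\ge\ell>0$ along a subsequence. Along it, $\limsup\lambda_{n+1,h}\le\lambda_n$ whenever $\lambda_n\ge C\ell^{-2}$.
\end{lemma}
\begin{proof}
Let $q\in P_h$ be extremal in \eqref{ell} and orthogonal to $P_h^0$. Scale it so that $\|q\|=h$ and $\|1_{S_h}\nabla_hq\|=h/\ell_h$. Put
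\[
\bm v_h=\nabla_hq-1_{S_h}\nabla_hq\in\bm V_h.
\]
Then $\|\bm v_h\|\le C$. Since $\curl_h\nabla_hq=0$, we also have $\|\curl_h\bm v_h\|\le C/\ell$.

We claim that $\bm v_h$ stays away from $\bm Z_h$. Any $\bm z_h\in\bm Z_h$ is curl free on the whole grid. So $\bm z_h=\nabla_hp$ for a vertex function $p$ that is constant along shorted edges. By Lemma~\ref{lem:deep}(1), choose for each $x\in B_h$ a deep vertex $\hat x$ within distance $Ch$, and let $\hat x=x$ for $x\in D_h$. Define $c\in P_h$ by $c(x)=p(x)-p(\hat x)$ on $B_h$. If $x,y$ are the ends of a shorted edge, Lemma~\ref{lem:deep}(2) gives $p(\hat x)=p(\hat y)$. Hence $c\in P_h^0$. On $B_h$ we have $(q-c)(x)=(q-p)(x)-(q-p)(\hat x)$. Applying \eqref{paths} with shortest paths in the full grid, we get
\[
h=\|q\|\le\|q-c\|\le Ch\|\nabla_h(q-p)\|\le Ch\big(\|\bm v_h-\bm z_h\|+h/\ell\big).
\]
Thus $\|Q_h\bm v_h\|\ge1/C$ for small $h$, as claimed.

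The bounded fields $\bm v_h$ and $\curl_h\bm v_h$ are supported within $Ch$ of $\partial\Omega$, a set whose measure tends to zero. By the strong convergence in Lemma~\ref{lem:upper},
\[
m_h(Q_h\bm v_h,\bm w_{i,h})=m_h(\bm v_h,\bm w_{i,h})\to0,\qquad b_h(\curl_hQ_h\bm v_h,\curl_h\bm w_{i,h})\to0.
\]
Together with \eqref{gram}, this shows that $\bm w_{1,h},\dots,\bm w_{n,h},Q_h\bm v_h$ span a subspace of $\bm X_h$ of dimension $n+1$. On it the Rayleigh quotient is at most $\max(\lambda_n,C\ell^{-2})+o(1)$. The min--max principle finishes the proof.
\end{proof}

\subsection{Proof of (B) in Theorem~\ref{thm:main}}
Let $\bm u\in\bm E$ with $m(\bm u,\bm u)=1$, and put $\bm g=\curl\bm u$. Let $\eta$ be the maximum of $\eta_h(\bm u)+\eta_h(\bm g)$ over all such $\bm u$. Since $\bm E$ is finite dimensional, $\eta\to0$. Testing \eqref{weak} with $\Wh\bm v_h\in\bm V$ gives
\begin{equation}\label{resid}
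|b_h(\curl_h\Jh\bm u,\curl_h\bm v_h)-\lambda\, m_h(\Jh\bm u,\bm v_h)|\le C\eta\,(\|\bm v_h\|+\|\curl_h\bm v_h\|)\qquad\forall\bm v_h\in\bm V_h.
\end{equation}
Write
\[
\Jh\bm u=\bm z_h+\bm u_h+\sum_{i\notin I}c_i\bm u_{i,h},\qquad\bm z_h\in\bm Z_h,\quad\bm u_h\in\bm E_h.
\]
Lemma~\ref{lem:upper} gives $\|\bm z_h\|\le C\eta$. By part (A), $|\lambda_{i,h}-\lambda|\ge(1+\lambda_{i,h})/C$ for all $i\notin I$. Taking $\bm v_h=\sum_{i\notin I}\operatorname{sign}(\lambda_{i,h}-\lambda)\,c_i\bm u_{i,h}$ in \eqref{resid}, we obtain
\[
\sum_{i\notin I}(1+\lambda_{i,h})\,c_i^2\le C\eta^2.
\]
Hence $\|\bm u-\bm u_h\|+\|\bm g-\curl_h\bm u_h\|\le C\eta$, and so $\delta_h(\lambda)\le C\eta\to0$. In particular the linear map $\bm u\mapsto\bm u_h$ is injective. It is therefore a bijection from $\bm E$ onto $\bm E_h$.

Under Assumption~\ref{ass:coef}(B), Lemmas~\ref{lem:reg} and \ref{lem:cons} give $\eta\le Ch^s$. The decomposition of $\Jh\bm u$ is orthogonal for both forms in \eqref{yee}. So \eqref{quad} yields
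\begin{align*}
m_h(\bm u_h,\bm u_h)&=m_h(\Jh\bm u,\Jh\bm u)+O(\eta^2)=1+O(h^{2s}),\\
b_h(\curl_h\bm u_h,\curl_h\bm u_h)&=b_h(\Jh\bm g,\Jh\bm g)+O(\eta^2)=\lambda+O(h^{2s}).
\end{align*}
These bounds are uniform in $\bm u$, by polarization on a basis of $\bm E$. Every Rayleigh quotient on $\bm E_h$ is thus $\lambda+O(h^{2s})$, which proves (B).\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
By (A), every eigenvalue $\lambda_h$ of \eqref{yee}, including zero, satisfies $|\lambda_h-\kappa^2|\ge(1+\lambda_h)/C$. The choice of signs used above then gives a uniform inf-sup condition in the norm $\|\bm v_h\|+\|\curl_h\bm v_h\|$. Test the continuous problem with $\Wh\bm v_h$ and apply Lemma~\ref{lem:cons} to $\bm u$, $\curl\bm u$ and $\bm f$. This shows that the residual of $\Jh\bm u$ tends to zero in the dual norm. Hence $\bm u_h-\Jh\bm u$ and its discrete curl tend to zero, and Lemma~\ref{lem:cons} gives the result.
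\end{proof}

\subsection{Proof of Theorem~\ref{thm:rules}}
We call an endpoint of a shorted edge \emph{$N$-tame} if it is joined to a deep vertex by at most $N$ shorted edges, or if its component in the graph $S_h$ has at most $N$ vertices. We say \emph{tame} when $N$ is independent of $h$, the offset and the vertex. A vertex joined to a tame one by a bounded number of shorted edges is tame. For the rules of Table~\ref{tab}, whether $x$ is $N$-tame depends only on $F\cap B(x,(N+6)h)$.

\begin{lemma}\label{lem:tame}
If all vertices of $B_h$ are tame, then $\ell_h\le Ch$.
\end{lemma}
\begin{proof}
Let $q\in P_h$. A component without deep vertices has bounded size; on it, let $c$ be the value of $q$ at one of its vertices. Put $c=0$ elsewhere. Then $c\in P_h^0$, and \eqref{paths} gives $\|q-c\|\le Ch\|1_{S_h}\nabla_hq\|$.
\end{proof}

In the next two lemmas the rule is the centre or the midpoint rule. Each shorted edge then has a \emph{test point} $y\in F$, which is the centre of an adjacent cell or its own midpoint, respectively.

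\begin{lemma}\label{lem:cone}
There is an absolute constant $R_0$ with the following property. Let $e$ be a shorted edge with test point $y$. Suppose that, for some unit vector $\bm\nu$, the set $F$ contains all points $y+\bm v$ with $\bm v\cdot\bm\nu\ge|\bm v|/3$ and $|\bm v|\le R_0h$. Then the ends of $e$ are tame.
\end{lemma}
\begin{proof}
After reflections, $\bm e_i\cdot\bm\nu\ge0$ for all $i$ and $\bm e_j\cdot\bm\nu\ge1/\sqrt3$ for some $j$. The convex cone $\{\bm v\cdot\bm\nu\ge|\bm v|/3\}$ contains $B(\bm e_j,1/6)$ and each $\bm e_i+\bm e_j$. For the centre rule, follow the cells with centres $y+kh\bm e_j$, $k=0,1,\dots$. For the midpoint rule with $e$ parallel to $\bm e_i$, start at the end $y+h\bm e_i/2$ and follow the grid line in direction $\bm e_j$. Its edges have midpoints $y+h(\bm e_i+\bm e_j)/2+kh\bm e_j$, so they are shorted. In both cases the distance from $\Omega$ after $k$ steps is at least $(k/6-1)h$, as long as $k\le R_0/2$. If $R_0$ is large, we reach a deep vertex.
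\end{proof}

\begin{lemma}\label{lem:wedge}
Let the conductor be an infinite closed wedge of angle $\theta$. If $\theta\ge\theta_*$, or if its ridge is irrational, then all endpoints of shorted edges are tame.
\end{lemma}
\begin{proof}
If $\theta\ge\pi$, the wedge is a union of half spaces and Lemma~\ref{lem:cone} applies. So let $\theta<\pi$. After scaling and translation the grid is $\mathbb Z^3$, and
\[
F=\{\bm n_1\cdot x\ge t_1,\ \bm n_2\cdot x\ge t_2\},\qquad\mathcal C:=\{\bm n_1\cdot\bm v\ge0,\ \bm n_2\cdot\bm v\ge0\},
\]
with fixed unit vectors $\bm n_1,\bm n_2$ and arbitrary $t_1,t_2$. Let $\bm d$ be a unit vector along the ridge. Translation by a lattice vector in $\mathcal C$ maps shorted edges to shorted edges. This has the following consequence.
\begin{quote}
$(\ast)$ If a shorted path of bounded length leads from $x$ to $x+\bm v$, and $\bm v$ is interior to $\mathcal C$, then $x$ is tame.
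\end{quote}
Indeed, the translates of the path by $\bm v,2\bm v,\dots$ join up. Only finitely many $\bm v$ can occur, so a deep vertex is reached in a bounded number of steps.

\emph{The centre rule with $\theta\ge\pi/4$.} Project the vectors of $\{-1,0,1\}^3$ onto $\bm d^\perp$. We claim that the directions of the nonzero projections leave no angular gap larger than $\pi/4$. This is clear if $\bm d$ is a coordinate direction. Otherwise, by reflections, assume that all $d_i\ge0$, so that $d_1+d_2+d_3\ge1$. None of the vectors used below is parallel to $\bm d$. The projections of $\bm v$ and $\bm w$ make an angle of at most $\pi/4$ if
\begin{equation}\label{angle}
|\bm d\cdot(\bm v\times\bm w)|\le\bm v\cdot\bm w-(\bm d\cdot\bm v)(\bm d\cdot\bm w).
\end{equation}
Let $\{i,j,k\}=\{1,2,3\}$. If $d_j\ge d_k$, then \eqref{angle} holds for the pair $\bm e_i$, $\bm e_i-\bm e_j$, because it reads $d_k(1-d_k)\le d_j(d_i+d_j)$. If $d_j<d_k$, we pass through $\bm w=\bm e_i-\bm e_j-\bm e_k$. For the pair $\bm e_i,\bm w$, the left side of \eqref{angle} is $d_k-d_j$, and the right side is
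\[
d_j^2+d_k^2+d_id_j+d_id_k\ge d_k(1-d_j)\ge d_k-d_j.
\]
For the pair $\bm e_i-\bm e_j,\bm w$, put $r=d_i-d_j$. Then \eqref{angle} reads $d_i+d_j+r^2-rd_k\le2$. If $r\ge0$, the left side is at most $2d_i$. If $r<0$, it is at most $2d_j+d_jd_k\le\sqrt2+\frac12$.

Thus steps of angle at most $\pi/4$ link $\bm e_i$ to $\bm e_i-\bm e_j$. Exchanging $i,j$ and changing signs links the latter to $-\bm e_j$. The resulting chain through $\bm e_1,-\bm e_2,\bm e_3,-\bm e_1$ sweeps out at least a half circle, and its negative sweeps out the opposite one. This proves the claim.

Consequently either one vector of $\{-1,0,1\}^3$ is interior to $\mathcal C$, or two of them project onto the two bounding rays of its cross section. In both cases there are $\bm v_1,\bm v_2\in\{-1,0,1\}^3\cap\mathcal C$ whose sum is interior to $\mathcal C$. If a cell $K$ has its centre in $F$, then so do $K+\bm v_1$ and $K+\bm v_1+\bm v_2$. Consecutive cells share a vertex, so $(\ast)$ applies to the vertices of $K$.

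\emph{The midpoint rule with $\theta\ge\pi/2$.} There are orthonormal vectors $\bm\alpha,\bm\beta$ such that $\mathcal C$ contains $\mathcal C'=\{\bm\alpha\cdot\bm v\ge0,\ \bm\beta\cdot\bm v\ge0\}$. Call the direction $j$ \emph{good} if $\alpha_j\beta_j>0$. Then one of $\pm\bm e_j$ is interior to $\mathcal C'$, so the ends of shorted edges in a good direction are tame by $(\ast)$. Since $\sum_i\alpha_i\beta_i=0$, there are three cases.
\begin{itemize}
\item No direction is good. Then all $\alpha_i\beta_i$ vanish, and after reflections all $\bm e_i$ lie in $\mathcal C'$. Each shorted edge has an end in $F$. From that end, the path with steps $\bm e_1,\bm e_2,\bm e_3$ satisfies $(\ast)$.
\item Only $j$ is good, say with $\alpha_j,\beta_j>0$. For $i\ne j$ we have $|\alpha_i\beta_i|\le\alpha_j\beta_j$, so $|\alpha_i|\le\alpha_j$ or $|\beta_i|\le\beta_j$. Hence one of $\bm e_j\pm\bm e_i$ lies in $\mathcal C'$. Every shorted edge in direction $i$ therefore touches one in direction $j$.
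\item Two directions are good. A shorted edge in the third direction is a component by itself, or touches a shorted edge in a good direction, or touches a collinear shorted edge. In the last event the common vertex lies in $F$ by convexity, so it is an end of a shorted edge in a good direction.
\end{itemize}

\emph{An irrational ridge.} By the half space case, there is $R$ such that all endpoints at distance at least $R$ from the ridge are tame. We choose integers $K$ and $N$ below. If the component of $x$ has more than $N$ vertices, take a connected set $Y$ of $N$ of them that contains $x$. We may assume that all points of $Y$ are closer than $R$ to the ridge, since otherwise $x$ is tame. By $(\ast)$, it suffices to find two points of $Y$ whose difference is interior to $\mathcal C$.

Suppose that there are none. The map $z\mapsto(\bm n_1\cdot z-t_1,\bm n_2\cdot z-t_2)$ sends $Y$ into $[-R,R)^2$, which we divide into $K^2$ equal half open squares. No image point exceeds another in both coordinates. So the image meets at most one square on each of the $2K-1$ ascending diagonals. Hence $Y$ is covered by fewer than $2K$ translates of one prism with axis $\bm d$, length $2N$ and volume $C_1N/K^2$. Here $C_1$ depends only on $R$ and $\theta$.

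By the Kronecker--Weyl theorem \cite{Weyl}, the averages of a continuous $\mathbb Z^3$-periodic function over long segments parallel to $\bm d$ converge to its mean, uniformly in the starting point. Apply this to the periodization of $\varphi_1\varphi_2$. Here $\varphi_1$ is a continuous majorant of the indicator of the base of the prism, with at most $3/2$ times its integral, and $\varphi_2$ is a continuous probability density along $\bm d$; both have compact support. For $N\ge N_0(K)$, it follows that the number of lattice points in any translate of the prism is at most twice its volume. Therefore $N\le4C_1N/K$. This is false if we choose $K>4C_1$ and then $N=N_0(K)$.
\end{proof}

\begin{proof}[Proof of (A) in Theorem~\ref{thm:rules}]
We verify the hypothesis of Lemma~\ref{lem:tame}. For the contact rule, a shorted edge belongs to a cell containing a point $y\in F$. By \eqref{xi1}, the segment from $y$ to $\Phi_{6h}(y)$ lies in $F$ and ends at least $6h$ from $\Omega$. The cells that meet it provide a bounded shorted path to a deep vertex.

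In case 2, Lemma~\ref{lem:cone} applies to all test points within $O(h)$ of the wall. If $\Omega$ is $C^1$, take for $\bm\nu$ the outer normal at a nearest boundary point. If $\Omega$ is convex, take the normal of a separating plane.

In case 3, let $N$ be a common constant for half spaces and for the finitely many wedges of the polyhedron, given by Lemmas~\ref{lem:cone} and \ref{lem:wedge}. If $x\in B_h$ is farther than $Ch$ from every corner, then $F$ agrees with one of these sets in $B(x,(N+6)h)$. So $x$ is $N$-tame. Only a bounded number of vertices of $B_h$ remain. Each of them lies in a component made of such vertices alone, or is joined to a tame vertex by a bounded shorted path.
\end{proof}

\begin{proof}[Proof of (B) in Theorem~\ref{thm:rules}]
Rotate the polyhedron so that the ridge is parallel to $\bm e_3$ and the directions in the cross section of the wedge have polar angles in a compact subinterval of $(0,\theta_*)$. Fix a closed segment of length $L$ in the interior of the ridge, say $0\le x_3\le L$.

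For the midpoint rule, put a grid line on the ridge. Near the segment its edges are shorted, and the horizontal edges that meet it are not. For the centre rule, put a line of cell centres on the ridge. Near the segment the centres of this column lie in $F$, and those of the eight neighbouring columns do not. In both cases we obtain a wire, with vertices in $B_h$, that no other shorted edge touches along the segment.

Let $q=\sin(\pi x_3/L)$ at the vertices of the wire with $0\le x_3\le L$, and let $q=0$ elsewhere. Every $c\in P_h^0$ is constant on the wire. Hence $\|q-c\|^2\ge h^2L/C$, while $\|1_{S_h}\nabla_hq\|^2\le Ch^2/L$. Thus $\ell_h\ge L/C$.
\end{proof}

The wire persists if the grid is moved into the wedge by a small fraction of $h$. So the failure does not depend on how points of $\partial\Omega$ are classified.

\section{Examples}\label{sec:ex}
Both examples use the centre rule on $h\mathbb Z^3$, with all coefficients equal to $1$. The discrete eigenvalues are found exactly.

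\begin{example}
We first show that the lowest resonance can have the wrong limit. Let $L\ge1$ be an integer and consider the notched box
\[
\Omega=\omega\times(0,L),\qquad\omega=(0,1)^2\setminus\{(\tfrac12+r,\tfrac12+t):r\ge0,\ r/3\le t\le2r/3\}.
\]
The polygon $\omega$ is simply connected. By separation of variables \cite{CD}, the Maxwell eigenvalues are $\lambda^D+(j\pi/L)^2$ with $j\ge0$ and $\lambda^N+(j\pi/L)^2$ with $j\ge1$. Here $\lambda^D\ge2\pi^2$ and $\lambda^N>0$ run through the Dirichlet and the positive Neumann eigenvalues of $\omega$. So $\lambda_1>(\pi/L)^2$, and $\lambda_1$ has a positive lower bound independent of $L$.

Take $h=1/n$ with $n\ge3$ odd. In the cross section, the square centred at $(\frac12,\frac12)$ is conducting and its eight neighbours are not. Let $\phi=1$ at its four corners and $\phi=0$ at the corners of all other conducting squares. At the remaining vertices let $\Delta_\perp\phi=0$, where $\Delta_\perp$ is the five point Laplacian. For $1\le j<L/h$, put $\zeta(x_3)=\sin(j\pi x_3/L)$ on $[0,L]$ and $\zeta=0$ elsewhere. Define $\bm u_h=\zeta\,\nabla_h\phi$ on horizontal edges and $\bm u_h=0$ on vertical ones. Then $\bm0\ne\bm u_h\in\bm V_h$.

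Let $\partial_3$ denote the difference quotient in $x_3$. The field $\curl_h'\curl_h\bm u_h$ equals $-(\partial_3^2\zeta)\nabla_h\phi$ on horizontal edges and $(\partial_3\zeta)\Delta_\perp\phi$ on vertical ones. The latter vanishes on every vertical edge that is not shorted. So $\bm u_h$ solves \eqref{yee} with
\[
\lambda_h=\frac4{h^2}\sin^2\frac{j\pi h}{2L}\longrightarrow\Big(\frac{j\pi}L\Big)^2.
\]
In particular $\lambda_{1,h}<(\pi/L)^2<\lambda_1$ on all these grids. For large $L$, arbitrarily many discrete eigenvalues stay below the true spectrum. These modes are orthogonal to $\bm Z_h$, so a discrete divergence constraint does not remove them.
\end{example}

\begin{example}
We next show that the rates for Lipschitz coefficients are sharp. Let $\Omega=(0,1)^3$ and $h=1/(n+\frac14)$. The staircased cavity is the cube of side $nh=1-h/4$, and
\[
\lambda_{1,h}=\frac8{h^2}\sin^2\frac\pi{2n}=2\pi^2+\pi^2h+O(h^2),\qquad\lambda_1=2\pi^2.
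\]
The third component of every field in $\bm V_h$ vanishes for $x_3>1-h/4$. Its distance from the eigenfield $\sin(\pi x_1)\sin(\pi x_2)\bm e_3$ is therefore at least $h^{1/2}/4$.
\end{example}

\section{Conclusion}
On a Lipschitz cavity, the staircased Yee scheme is spectrally correct exactly when the wire length $\ell_h$ tends to zero. For Lipschitz coefficients its eigenvalues then converge with first order. Sampling at cell centres or edge midpoints can fail at wedges sharper than $45^\circ$ or $90^\circ$, respectively, while the contact rule never fails.

For a sharper ridge whose direction has rationally dependent components, Theorem~\ref{thm:main} still decides the matter, but we have not classified the directions and offsets that produce wires. We have also treated only real coefficients and perfectly conducting walls. Lossy media, impedance conditions and screens of zero thickness remain to be studied.

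\end{document}
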